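\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\oT}{\overline T}
\newcommand{\oX}{\overline X}
\newcommand{\oC}{\overline C}
\newcommand{\oF}{\overline F}
\newcommand{\oM}{\overline M}
\newcommand{\hX}{\widehat X}
\newcommand{\hC}{\widehat C}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Pic}{Pic}
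\DeclareMathOperator{\Fix}{Fix}

\title[K3 involutions and real elliptic fibrations]
{Compact moduli of K3 surfaces with a nonsymplectic involution via real elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the $50$ families of K3 surfaces with a nonsymplectic involution fixing a curve $C_g$ of genus $g\ge2$, Alexeev and Engel identified the normalized KSBA compactification with an explicit semitoroidal one. We give a short proof that treats all the families together. A hyperk\"ahler rotation turns $C_g$ into a component of the real locus of an elliptic K3 surface. Degeneration pinches the real fibers, and each wall of the semifan is read off from a single reducible fiber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An involution $\iota$ of a complex K3 surface $X$ is \emph{nonsymplectic} when it negates the holomorphic two-form. By Nikulin \cite{Nik79}, the pairs $(X,\iota)$ form $75$ families, indexed by the invariant lattice $S\subset H^2(X,\bZ)$. The moduli space $F_S$ of each family is Zariski open in an arithmetic quotient $\bD_S/\Gamma$ of type IV.

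We consider the $50$ families in which $\iota$ fixes a curve $C_g$ of genus $g\ge2$. Contracting the curves disjoint from $C_g$ produces a KSBA stable pair $(\oX,\epsilon\oC_g)$. Let $\oF_S$ be the closure of $F_S$ in the moduli space of stable pairs. Alexeev, Engel and Han \cite{AEH24}, building on \cite{AE23}, showed that its normalization is semitoroidal for \emph{some} semifan. Their theorem does not say which.

\begin{problem}\label{prob:semifan}
Determine this semifan.
\end{problem}

The answer was found in \cite{AET23} for K3 surfaces of degree $2$, in \cite{ABE22} for elliptic K3 surfaces, and in general by Alexeev and Engel:

\begin{theorem}[\cite{AE22}]\label{thm:intro}
The semifan is an explicit coarsening $\fF_\ram$ of the Coxeter semifan. For all but two of the $50$ lattices, the Coxeter semifan of the full reflection group is a fan, and its toroidal compactification dominates $\oF_S$.
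\end{theorem}

Our purpose is to give a simpler proof. Theorem~\ref{thm:main} below is the full statement. The proof in \cite{AE22} computes Coxeter diagrams by Vinberg's algorithm, builds integral-affine spheres from Symington polytopes, realizes them by Kulikov models with an involution, and matches the stable models with the $ADE$ surfaces classified in \cite{AT21}. We replace these steps by the solution to a problem about curves.

\begin{problem}\label{prob:curves}
For a Type III degeneration with monodromy invariant $\lambda$, decide whether the limit of $C_g$ in $\oM_g$ has the maximal number $3g-3$ of nodes.
\end{problem}

The idea is as follows. Along a suitable ray approaching a $0$-cusp, all the surfaces are hyperk\"ahler rotations of one real elliptic K3 surface, and $C_g$ is a component of its real locus. The Schwarz lemma shows that the real fibers get pinched. If $\lambda$ is inside a Weyl chamber, the fibers are irreducible and cut $C_g$ into pairs of pants. Then the stable pair is a rigid union of planes, so $\lambda$ is inside a maximal cone of the semifan. If $\lambda$ is on a wall, one fiber becomes reducible, and its real points decide whether the wall survives.

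Like \cite{AE22}, we take from \cite{AEH24} the existence of a semifan. No result of \cite{AE22,AET23,ABE22,AT21} is used. We do not reprove the other results of \cite{AE22}, such as its explicit Kulikov models and its description of all the stable surfaces.

Several ingredients have a history. The rotation to a real elliptic surface is due to Gross and Wilson \cite{GW97}. For fibrations with a section, they also recognized the mirror involution as the second real structure. The description of walls of Coxeter polyhedra by real nodal curves goes back to Itenberg \cite{Ite92}; for ruled surfaces see \cite{NS05,Sai15}. The analytic estimate is Tosatti's \cite{Tos10}. What we add is the pinching argument and its use in finding the semifan.

Section~\ref{sec:setup} collects the background. In Section~\ref{sec:reflection} we define $\fF_\ram$ without diagrams and prove the assertions on reflection groups. Section~\ref{sec:real} treats Problem~\ref{prob:curves} inside a chamber, and Section~\ref{sec:wall} treats the walls. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:moduli}, and Section~\ref{sec:example} gives an example.

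\section{K3 surfaces with involution and their $0$-cusps}\label{sec:setup}

\subsection{Involutions}

Let $L$ be the K3 lattice and $\rho$ the involution of $L$ induced by $\iota$. Its eigenlattices $S$ and $T=S^\perp$ have signatures $(1,r-1)$ and $(2,20-r)$. They are $2$-elementary, that is, their discriminant group is $\bZ_2^a$. One sets $\delta=0$ if the discriminant form is integer valued, and $\delta=1$ otherwise.

\begin{theorem}[{\cite[Sec.~3.6]{Nik79}, \cite[Thm.~4.2.2]{Nik81}}]\label{thm:nikulin}
An indefinite even $2$-elementary lattice is determined by its signature and by $(r,a,\delta)$, and every isometry of its discriminant form lifts to the lattice. If $S\ne(10,8,0),(10,10,0)$, then $\Fix(\iota)$ is a disjoint union of a curve of genus $g=11-\frac12(r+a)$ and $k=\frac12(r-a)$ rational curves.
\end{theorem}

From now on $g\ge2$ and $S\ne(10,8,0)$. These are the $50$ cases. We write $\bD_S$ for the period domain of $T$, and $\Gamma=O(T)$.

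\subsection{The $0$-cusps}

A $0$-cusp is given by a primitive isotropic vector $e\in T$. Write $e\cdot T=d\bZ$, so that $d=1$ or $2$. Choose $x\in T^*$ with $e\cdot x=1$, taking $x\in T$ if $d=1$, and put $H=\langle e,dx\rangle\subset T$. Then $H\cdot T\subset d\bZ$, and the form on $H$ is $d$ times a unimodular one. Hence $H$ splits off:
\[
T=H\oplus\oT,\qquad \oT\simeq e^\perp/e .
\]
The lattice $\oT$ is hyperbolic, $2$-elementary and primitive in $L$. It has rank $20-r$ and discriminant group $\bZ_2^{a-2d+2}$. So its invariants ``$g$'' and ``$k$'' are
\begin{equation}\label{eq:gk}
\hat g=k+d\ge1,\qquad \hat k=g+d-2\ge1 .
\end{equation}
In particular $\oT\ne(10,10,0)$. Also $\oT\ne(10,8,0)$, since that would force $d=1$ and $S=(10,8,0)$.

Let $\cC\subset\oT_\bR$ be the positive cone, and let $f\in H_\bQ$ be the isotropic vector with $e\cdot f=1$. The tube domain $\oT_\bR+i\cC$ parameterizes a component of $\bD_S$ by
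\[
\Omega(z)=f+z-\tfrac12z^2e .
\]
We denote by $[z]$ the image of $\Omega(z)$ in $\bD_S/\Gamma$.

\subsection{Stable pair and semitoroidal compactifications}\label{sec:semitoroidal}

A point of $\oF_S$ is a pair $(\oX_0,\epsilon\oC_0)$, where $\oX_0$ is a Gorenstein slc surface with trivial dualizing sheaf and $\oC_0$ is an ample Cartier divisor containing no log canonical center.

\begin{theorem}[\cite{AEH24}]\label{thm:AEH}
The normalization of $\oF_S$ is the semitoroidal compactification of $\bD_S/\Gamma$ for some collection of semifans $\fF(\oT)$, one for each $0$-cusp.
\end{theorem}

We recall what we need from Looijenga's construction \cite{Loo03}. A semifan induces a locally finite, locally rational polyhedral decomposition of $\cC$, and is determined by it. A refinement of semifans gives a morphism of compactifications. A cone $\tau$ meeting $\cC$ has a boundary stratum, which is a quotient of $\oT_\bC/\bC\tau$ by a countable group. For $B\in\oT_\bR$ and rational $\lambda$ in the relative interior of $\tau$, the limit
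\[
p(B,\lambda)=\lim_{s\to\infty}[B+is\lambda]
\]
is the image of $B$ in this stratum. If $\tau$ is maximal, the stratum is a point $p_\tau$. In that case $[B+is\lambda]\to p_\tau$ uniformly for $(B,\lambda)$ in compact subsets of $\oT_\bR\times\operatorname{int}\tau$.

\section{Reflection groups}\label{sec:reflection}

\subsection{The mirror surface}

Let $W_2\subset W_r\subset O(\oT)$ be the groups generated by the reflections in $(-2)$-vectors and by all reflections in negative vectors. Their mirrors cut out the \emph{Coxeter semifans} $\fF_2$ and $\fF_r$. Unless we say otherwise, chambers, mirrors and simple roots refer to $W_2$.

Fix a chamber $\fC$. A \emph{mirror surface} for $\fC$ is a K3 surface $\hX$ with an isometry $\Pic\hX\simeq\oT$ taking the ample cone to the interior of $\fC$. By the Torelli theorem it has a nonsymplectic involution $\hat\iota$ with invariant lattice $\oT$. The fixed locus consists of a curve $\hC$ of genus $\hat g$ and $\hat k$ rational curves.

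The simple roots $\alpha$ of $\fC$ are the $(-2)$-curves on $\hX$. Each is preserved by $\hat\iota$, so it is either fixed pointwise or has two fixed points. Thus
\begin{equation}\label{eq:pm2}
\alpha\cdot\Fix(\hat\iota)=\pm2 .
\end{equation}

\begin{lemma}\label{lem:c}
The class $c=[\hC]\in\oT$ depends only on $\fC$. In particular, every isometry preserving $\fC$ fixes $c$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:nikulin}, the isometry $\Pic\hX\simeq\oT$ extends to a marking $H^2(\hX,\bZ)\simeq L$. Take two mirror surfaces. After replacing one by its complex conjugate if necessary, their periods lie in the same component of the period domain of $\oT^\perp\subset L$. Join them by a path avoiding the countably many divisors where the Picard lattice jumps. Over this path we get a family of mirror surfaces with involution, in which $[\hC]$ is constant.
\end{proof}

Suppose that $\hat g=1$. By \eqref{eq:gk} we have $k=0$, $d=1$, and
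\[
S=(10-\hat k,10-\hat k,\delta),\qquad \oT=(10+\hat k,10-\hat k,\delta),\qquad 1\le\hat k\le9 .
\]
The involution $\hat\iota$ acts nontrivially on the base of the elliptic pencil $|\hC|$. So every $(-2)$-curve orthogonal to $c$ lies in the unique invariant fiber other than $\hC$. By \cite[Sec.~4]{Nik81} (see also \cite{Nik20}), this fiber has type $I_{2\hat k}$, with alternate components fixed, unless $\oT=(14,6,0)$. That case does not arise, because Nikulin's list has no lattice $S=(6,6,0)$.

\subsection{The ramification semifan}

\begin{definition}\label{def:ram}
A simple root $\alpha$, and its facet of $\fC$, is \emph{relevant} if $\alpha\cdot c=0$ and \emph{irrelevant} otherwise. Let $W_\irr$ be generated by the reflections in the irrelevant simple roots. The maximal cones of $\fF_\ram(\oT)$ are the $W_2$-translates of $\bigcup_{w\in W_\irr}w\fC$.
\end{definition}

In \cite[Sec.~9]{AE22} the relevant roots are marked on Coxeter diagrams. For $\hat g=1$ they are the components of the $I_{2\hat k}$ fiber. For $\hat g\ge2$ one views $\fC$ as a face of a chamber of $\oT_1=\oT\oplus A_1^{\hat g-1}=(10+\hat k,10-\hat k,1)$, and keeps the relevant roots of $\oT_1$ that lie in $\oT$.

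\begin{lemma}
The two definitions agree.
\end{lemma}

\begin{proof}
For $\hat g=1$ this was just shown. For $\hat g\ge2$, let $\hX_1\supset\hC_1$ be the mirror surface for $\oT_1$. The generators $\beta_j$ of the summands $A_1$ are disjoint $(-2)$-curves on it. Contract them and smooth the nodes, keeping $\oT$ algebraic. This gives a mirror surface $\hX$ for $\fC$, and the involutions fit into a family.

Near a node $w^2=xy$, the involution is $-\mathrm{id}$ if $\beta_j$ is fixed pointwise, and $w\mapsto-w$ otherwise. So the fixed locus changes by deleting the fixed $\beta_j$ and attaching a handle for each of the others. Before and after, it has $\hat k+1$ components, exactly one of positive genus. Hence nothing is deleted, and all handles are attached to $\hC_1$. Thus $c\equiv[\hC_1]$ modulo the $\beta_j$, and $\alpha\cdot c=\alpha\cdot\hC_1$ for $\alpha\in\oT$.
\end{proof}

\begin{remark}
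As in \cite{AE22}, one may start instead from a chamber of $W_r$ and declare its simple $(-4)$-roots irrelevant. The semifan is the same: the reflections in these roots preserve $\fC$, hence $c$, and they assemble $\fC$ from chambers of $W_r$.
\end{remark}

\subsection{Finite covolume}

A Coxeter semifan is a fan exactly when its reflection group has finite index in $O(\oT)$. The role of the root systems $E_n$ in the next proof was pointed out in \cite[Sec.~3]{AE22}; see also \cite{Ale22}.

\begin{proposition}\label{prop:covolume}
If $\hat g\ge2$, then $W_2$ has finite index in $O(\oT)$. If $\hat g=1$ and $S\ne(2,2,1),(3,3,1)$, then $W_r$ has finite index.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:c}, the group of isometries preserving $\cC$ equals $W_2\cdot G$, where $G$ is the stabilizer of $c$. If $\hat g\ge2$, then $c^2>0$ and $G$ is finite.

Let $\hat g=1$. Up to finite index, $G$ is a lattice of translations in $(c^\perp/c)_\bQ$, a space of dimension $8+\hat k$. If $v\in c^\perp$ is a root of $W_r$, so is $v+2c$, and the product of the two reflections is a nonzero translation along $v$. So it suffices to show that such roots span this space. The $I_{2\hat k}$ fiber gives $2\hat k-1$ dimensions, which settles $\hat k=9$.

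For $\hat k\le6$ we find $9-\hat k$ more. In $\hX/\hat\iota$ the fiber becomes a cycle of alternating $(-4)$- and $(-1)$-curves. Contracting the latter gives a relatively minimal rational elliptic surface with an $I_{\hat k}$ fiber. Its components span $A_{\hat k-1}$ in $K^\perp/K\simeq E_8$, where $K$ is the canonical class. For $\hat k=1,\dots,6$ the orthogonal root system is $E_8$, $E_7$, $E_6$, $D_5$, $A_4$, $A_2A_1$, of rank $9-\hat k$. Its roots pull back to $(-4)$-vectors $v\in c^\perp$ orthogonal to the $I_{2\hat k}$ fiber. Every class in $\oT$ is represented by an invariant divisor, which is a sum of a pullback and fixed curves. So $v\cdot\oT\subset2\bZ$, and $v$ is a root of $W_r$.

The cases $\hat k=7$ and $(\hat k,\delta)=(8,1)$ are excluded. There remains $\oT=(18,2,0)$, the even sublattice of the odd unimodular lattice $\mathrm I_{1,17}$. Reflections generate a finite index subgroup of $O(\mathrm I_{1,17})$ by \cite{Vin72}, and they preserve $\oT$.
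\end{proof}

\section{Real elliptic K3 surfaces}\label{sec:real}

In this section $\lambda\in\cC$ is a rational vector, lying either in the interior of $\fC$ or in the relative interior of a facet $\fC\cap\alpha^\perp$. We call $B\in\oT_\bR$ \emph{admissible} if $B\cdot\lambda=0$ and, in the facet case, $0<B\cdot\alpha<1$. Then
\[
\Omega(B+is\lambda)=\kappa_s+is\lambda,\qquad
\kappa_s=f+B+\tfrac12(s^2\lambda^2-B^2)\,e .
\]

\subsection{Hyperk\"ahler rotation}\label{sec:rotation}

We follow \cite[Secs.~1, 2]{GW97}. Fix a very general $\omega\in S_\bR$ with $\omega^2>0$, so that $\omega^\perp\cap L=T$. Let $\omega_\lambda$ be its positive multiple of square $\lambda^2$. Let $X'_\lambda$ be a marked K3 surface with period $\lambda+i\omega_\lambda$. Its Picard lattice is $H\oplus(\lambda^\perp\cap\oT)$.

Change the marking by reflections and a sign so that $e$ is nef. Then $e$ is the fiber class of an elliptic fibration $\pi\colon X'_\lambda\to\bP^1$, possibly without a section. Components of reducible fibers are $(-2)$-classes orthogonal to $e$. In the interior case there are none, so all fibers are irreducible. In the facet case these classes are $\pm\alpha+ne$. So there is one reducible fiber, of type $I_2$ or $III$. After further reflections, its components are $\alpha$ and $e-\alpha$.

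\begin{lemma}\label{lem:rotation}
The surface $X'_\lambda$ has an antiholomorphic involution $\iota$ with $\iota^*=\rho$. For admissible $B$ and $s\gg0$, the class $\kappa_s$ is K\"ahler. A hyperk\"ahler rotation of its Ricci-flat metric $\mu_s$ turns $(X'_\lambda,\iota)$ into the K3 surface with involution $[B+is\lambda]\in F_S$.
\end{lemma}

\begin{proof}
The class $f+B$ is positive on every component of every fiber, so $\kappa_s$ is ample for $s\gg0$. The isometry $\rho$ negates $\kappa_s$ and takes the period line to its conjugate. The Torelli theorem gives a unique antiholomorphic $\iota$ inducing $\rho$. It preserves $\mu_s$ by the uniqueness of Ricci-flat metrics.

The three K\"ahler forms of $\mu_s$ have classes $\kappa_s$, $s\lambda$, $s\omega_\lambda$, and $\iota$ acts on them with signs $-,-,+$. So $\iota$ is holomorphic and nonsymplectic for the third complex structure, whose period is $\kappa_s+is\lambda$.
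\end{proof}

Thus $X'_\lambda(\bR)=\Fix(\iota)$ consists of $k$ spheres and an orientable surface $C$ of genus $g$. The surface $C$ and the map $\pi\colon C\to\bP^1(\bR)$ do not depend on $B$ and $s$. With the conformal structure induced by $\mu_s$, it is the fixed curve $C_g$ of $[B+is\lambda]$.

\subsection{Pinching the real fibers}

A \emph{fiber circle} is a component of a regular fiber of $\pi|_C$. A circle is \emph{essential} if it is not contractible.

\begin{proposition}\label{prop:pinch}
As $s\to\infty$, the hyperbolic length of the geodesic homotopic to an essential fiber circle tends to $0$.
\end{proposition}

\begin{proof}
We use Tosatti's form of the Schwarz lemma \cite[Lem.~3.1]{Tos10}. For a fixed K\"ahler class $\kappa$, it says that $|d\pi|^2$ is bounded on $X'_\lambda$, uniformly for the Ricci-flat metrics in the classes $e+\kappa/N$, $N\ge1$. We have $\kappa_s=\kappa_{s_0}+Ne$ with $N=\frac12(s^2-s_0^2)\lambda^2$. Rescaling gives $|d\pi|^2_{\mu_s}=O(s^{-2})$.

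After the rotation $C$ is a holomorphic curve, so its area is $s\,\omega_\lambda\cdot C=O(s)$. Hence the Dirichlet energy of $\pi|_C$ is $O(s^{-1})$.

A fiber circle is the core of a fixed annulus bounded by two nearby fiber circles. On it, $\pi$ gives a function equal to $0$ on one boundary circle and $1$ on the other, with energy $O(s^{-1})$. By the Dirichlet principle, the modulus of the annulus is at least the inverse of this energy. The length of the geodesic is at most a constant divided by the modulus.
\end{proof}

We recall two standard facts \cite{Bus92,HK14}. First, there is a universal $\ell_0>0$ such that distinct simple closed geodesics shorter than $\ell_0$ are disjoint. So there are at most $3g-3$ of them. Second, if smooth curves converge in $\oM_g$ to a curve with $n$ nodes, then $n$ simple closed geodesics have lengths tending to $0$, and the other lengths stay bounded below.

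\begin{definition}
We call $\lambda$ \emph{full} if there are $3g-3$ essential, pairwise non-isotopic fiber circles.
\end{definition}

By Proposition~\ref{prop:pinch}, if $\lambda$ is full then the limit of $C_g$ has $3g-3$ nodes for every admissible $B$. To test for fullness, cut $C$ into \emph{pieces} along regular fibers close to each singular fiber, one on each side.

\begin{lemma}\label{lem:pants}
A piece containing at most one critical point of $\pi$ is a disk, an annulus, or a pair of pants. If every piece has genus $0$ and at most three essential boundary circles, then $\lambda$ is full. In particular, $\lambda$ is full if it is interior to $\fC$.
\end{lemma}

\begin{proof}
A piece retracts onto a component of a real fiber, and the fibers have only double points. With at most one of them, the component is a point, a circle, or a wedge of two circles. In the last case the piece has $\chi=-1$ and has boundary on both sides of the fiber, so it is a pair of pants.

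For the second claim, take a simple closed curve disjoint from the essential cutting circles. Isotope it off the disks bounded by the inessential ones. It then lies in a piece which, with those disks added, is a sphere with at most three holes. So it is contractible or parallel to a cutting circle. Thus the essential cutting circles form a maximal disjoint system, which has $3g-3$ isotopy classes.

The last claim holds because an irreducible fiber has at most one singular point.
\end{proof}

\section{The real fibers at a wall}\label{sec:wall}

Now let $\lambda$ be rational and in the relative interior of the facet $\fC\cap\alpha^\perp$. For small $t>0$, the vector $\lambda_t=\lambda-t\alpha$ is interior to $\fC$. Deform $X'_0=X'_\lambda$ to marked surfaces $X'_t$, $0\le t\le t_0$, with periods $\lambda_t+i\omega_{\lambda_t}$. The fibration $\pi$ deforms because $H^1(X'_0,\mathcal O(e))=0$.

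Let $B_t$ be the orthogonal projection of $-\alpha/4$ to $\lambda_t^\perp$, and put
\begin{equation}\label{eq:kappa}
\kappa_{s,t}=\operatorname{Re}\Omega(B_t+is\lambda_t).
\end{equation}
Being K\"ahler is an open condition and $e$ is nef. So $\kappa_{s,t}$ is K\"ahler on $X'_t$ for all $s\ge s_0$ and $t\le t_0$, if $s_0$ is large and $t_0$ is small. The proof of Lemma~\ref{lem:rotation} then applies to the whole family. The real loci form a smooth trivial family, which we use to identify their components $C$.

From here on, when we fix a value $t>0$ it is small and rational, so that $X'_t=X'_{\lambda_t}$.

\subsection{The second real structure}

Choose $h\in H$ with $h\cdot e=2$. Since $h\cdot\alpha=0$, it is nef of degree $2$ on every fiber. It defines a family of degree $2$ morphisms to ruled surfaces
\[
X'_t\to Z_t=\bP(\pi_*\mathcal O(h)).
\]
For $t>0$ the morphism is finite and the branch curve is smooth. For $t=0$ it contracts only $\alpha$, to a node $P$ of the branch curve. Let $\sigma$ be the covering involution. It is regular on each K3 surface $X'_t$, including $X'_0$.

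The real structure descends to $Z_t$, and $Z_t(\bR)$ is a circle bundle over $\bP^1(\bR)$. Locally the cover is
\[
w^2=F_t(u,x),
\]
where $u$ is a coordinate on the base, $F_t$ is a real quartic in the fiber coordinate $x$, and $\iota$ is complex conjugation.

\begin{lemma}\label{lem:mirror}
For $t>0$, a hyperk\"ahler rotation turns $(X'_t,\sigma\iota)$ into a mirror surface $(\hX,\hat\iota)$ for $\fC$.
\end{lemma}

\begin{proof}
Since $b_2(Z_t)=2$, the involution $\sigma$ acts as $+1$ on $H$ and $-1$ on $H^\perp$. So $\sigma\iota$ has invariant lattice $\oT$. Take $B=0$ and $s\gg0$ with $s^2$ irrational. Then $\kappa_s\in H_\bR$, so $\sigma$ preserves $\mu_s$. The complex structure with K\"ahler class $s\lambda_t$ is preserved by $\sigma\iota$. Its period is $s\omega_{\lambda_t}+i\kappa_s$, so its Picard lattice is $\oT$. Its ample cone contains $\lambda_t$, so it is the interior of $\fC$.
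\end{proof}

Fix $t>0$, and let $Z_\pm\subset Z_t(\bR)$ be the subsurfaces $\{\pm F_t\ge0\}$. The maps $\Fix(\iota)\to Z_+$ and $\Fix(\hat\iota)\to Z_-$ are two-to-one, folded along the common boundary. So $Z_+$ has at most $k+1$ components. One component of $Z_-$ is the image $M$ of $\hC$, and
\[
\chi(M)=1-\hat g\le0 .
\]
The other components of $Z_-$ have positive Euler characteristic and nonempty boundary, so they are disks.

\begin{lemma}\label{lem:loop}
Every loop in $Z_t(\bR)$ homotopic to a fiber meets $M$.
\end{lemma}

\begin{proof}
Let $d=1$. Since the fibers are irreducible, the $(-2)$-class $f-e\in H$ is a section of $\pi$. It is real, and it is fixed pointwise by $\sigma$. Its real points give a section of the circle bundle contained in $\partial Z_-$. This circle is not contractible, so it lies in $M$. It has odd intersection number with the loop.

Let $d=2$. The closure of the complement of $M$ has Euler characteristic $\hat g-1=k+1$, by \eqref{eq:gk}. Each of its components contains a component of $Z_+$, so there are at most $k+1$ of them. Hence all of them are disks. But a fiber is not contractible.
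\end{proof}

\subsection{The node}

By the Morse lemma with a parameter, there are real analytic coordinates $(\xi,\eta)$ on a small disk $D$ around $P$ in which $F_t=\pm\xi^2\pm\eta^2\pm b^2$. Here $b=b(t)$ is positive for $t>0$, and $b(0)=0$.

\begin{lemma}\label{lem:node}
Up to exchanging $\xi$ and $\eta$, the function $F_t$ is one of
\[
\mathrm{(a)}\ \ \xi^2+\eta^2-b^2,\qquad
\mathrm{(b)}\ \ \xi^2-\eta^2+b^2,\qquad
\mathrm{(c)}\ \ -\xi^2-\eta^2-b^2 .
\]
The root $\alpha$ is relevant if and only if $M\cap D=\emptyset$.
\end{lemma}

\begin{proof}
The vanishing sphere of $w^2=F_t$ has class $\pm\alpha$. On it, each of $w,\xi,\eta$ is either real or purely imaginary. Since $\rho(\alpha)=-\alpha$, conjugation reverses its orientation. So an odd number of the coordinates are imaginary. This leaves the three cases listed.

Now $\hat\iota(w,\xi,\eta)=(-\bar w,\bar\xi,\bar\eta)$. In case (a) the sphere is a component of $\Fix(\hat\iota)$. So $\alpha\cdot c=0$, and $Z_-\cap D$ is one of the disks.

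In cases (b) and (c) the sphere meets $\Fix(\hat\iota)$ transversally in two points. They lie over $(\xi,\eta)=(0,\pm b)$ in case (b), and over $(0,0)$ in case (c). By \eqref{eq:pm2} they count with the same sign. So $\alpha\cdot c\ne0$ exactly when one of them lies on $\hC$. Every component of $Z_-\cap D$ contains the image of one of the two points, and the claim follows.
\end{proof}

\subsection{Relevant and irrelevant walls}

\begin{proposition}\label{prop:wall}
\leavevmode
\begin{enumerate}
\item If $\alpha$ is irrelevant, then $\lambda$ is full.
\item If $\alpha$ is relevant, then $X'_t$, for small $t>0$, has fiber circles $v,v'$ with the following property. Viewed on $C\subset X'_0(\bR)$, the circles $v$ and $\sigma(v')$ cannot be made disjoint by an isotopy. Here $\sigma$ is the covering involution of $X'_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P$ at $u=x=0$ and write $F_0(0,x)=x^2Q(x)$. The reducible fiber of $X'_0$ consists of $\alpha$ and the conic $y^2=Q(x)$, where $y=w/x$. They meet at $x=0$, $y^2=Q(0)$. The conic is reduced and irreducible, so the binary quadratic form $Q$ has distinct roots. Let $\Theta$ be the real locus of this fiber.

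\smallskip
\emph{Case $Q(0)\le0$.} Then $\Theta$ has at most one singular point, so $\lambda$ is full by Lemma~\ref{lem:pants}. On the circle $u=0$, the set $\{F_0\le0\}=\{Q\le0\}$ is connected and contains $P$, and the zeros of $F_0$ other than $P$ are simple. So for small $t$, every point of $Z_-$ on this circle is joined to $D$ within $Z_-$. By Lemma~\ref{lem:loop}, $M$ meets $D$. Thus $\alpha$ is irrelevant, and both assertions hold.

\smallskip
From now on $Q(0)>0$. Then $\Theta$ consists of two circles crossing at two points, which are exchanged by $\sigma$. We regard it as a graph with two vertices and four edges. Applying the Morse lemma first in $x$ and then in $u$, we may assume that $\eta=u$ and that we are in case (a) or (b).

The fiber $u=2b$ in case (a), and $u=0$ in case (b), misses $Z_-\cap D$. By Lemma~\ref{lem:loop} it meets $M$ elsewhere. Hence $\{Q\le0\}$ is a nonempty arc, and it extends to a \emph{band} contained in $M$ that crosses all fibers with $|u|\le u_0$. Here $u_0$ is small and fixed, and $b\ll u_0$. Over this interval, $Z_-$ is the union of the band and its part in $D$.

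Let $\Sigma$ be the part of the real K3 surface over $|u|\le u_0$. It is a regular neighborhood of $\Theta$, so it is connected and $\chi(\Sigma)=-2$. For $t>0$, the two vertices of $\Theta$ become saddle points of $\pi$ at the levels $u=\pm b$. So the level $u=0$ is obtained from $\Theta$ by smoothing one vertex toward $u>0$ and the other toward $u<0$. On $X'_0$, the involution $\sigma$ preserves $u$ and exchanges the vertices. It therefore takes this smoothing to the opposite one.

\smallskip
\emph{Case} (a). Here $\alpha$ is relevant. Each fiber $u=\pm u_0$ meets $Z_+$ in one arc. So $\Sigma$ has two boundary circles and genus one, and $\Sigma\subset C$. The fiber $u=0$ meets $Z_+$ in two arcs, so each smoothing consists of two circles. With a suitable numbering of the edges $\theta_i$, the two smoothings are
\[
\{\theta_1+\theta_2,\ \theta_3+\theta_4\}\quad\text{and}\quad\{\theta_1+\theta_4,\ \theta_2+\theta_3\}.
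\]
These circles span $H_1(\Sigma,\bZ_2)$, on which the intersection form is nonzero. So a circle of the first smoothing has odd intersection with a circle of the second. This proves (2).

\smallskip
\emph{Case} (b). Now $Z_-\cap D$ consists of two \emph{tongues} $\pm u\ge\sqrt{b^2+\xi^2}$. Each fiber $u=\pm u_0$ meets $Z_+$ in two arcs, both joining a tongue to the band. So $\Sigma$ is a sphere with four holes.

Suppose that $\alpha$ is relevant. By Lemma~\ref{lem:node}, each tongue lies in a disk of $Z_-$, while the band lies in $M$. The boundary of such a disk lifts to a circle in $X'_t(\bR)$, and each boundary circle of $\Sigma$ crosses one of these lifts exactly once. So all four boundary circles are essential, and $\Sigma\subset C$.

The level $u=0$ is a single circle $v$, which cuts $\Sigma$ into two pairs of pants. As reduced edge loops in $\Theta$, the circles $v$ and $\sigma(v)$ make different turns at the vertices. So they are not homotopic in $\Sigma$. A circle disjoint from $v$ is trivial, peripheral or parallel to $v$. Hence $v$ and $\sigma(v)$ cannot be made disjoint in $\Sigma$. Since $\partial\Sigma$ is essential, any bigon between them in $C$ lies in $\Sigma$. By the bigon criterion \cite[Prop.~1.7]{FM12}, they cannot be made disjoint in $C$. This proves (2).

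Suppose finally that $\alpha$ is irrelevant. Then one tongue, say the one with $u<0$, lies in $M$. By Lemma~\ref{lem:pants}, it suffices to find a contractible boundary circle of $\Sigma$. For $-u_0\le u<-b$, the fiber of $Z_t(\bR)$ is divided into four arcs: the tongue, the band, and two arcs of $Z_+$. Keep decreasing $u$ around the base circle until one of the arcs first shrinks to a point. This must happen, because the fiber $u=0$ has only two real branch points.

If an arc of $Z_+$ shrinks, the boundary circle of $\Sigma$ lying over it is contractible, as required. Otherwise the tongue or the band ends, at a simple tangency of the smooth branch curve with a fiber. If the tongue ends, it has swept out a whole component of $Z_-$, which is a disk. This contradicts $\chi(M)\le0$. If the band ends, take the fiber $u=-u_0$ and push its two arcs in $Z_-$ past the tip of the tongue and past the end of the band, respectively. The resulting loop misses $Z_-$, which contradicts Lemma~\ref{lem:loop}. This proves (1).
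\end{proof}

\section{Compact moduli}\label{sec:moduli}

\subsection{Stable models}

Let $\lambda\in\cC$ be rational. Call $B\in\lambda^\perp\subset\oT_\bR$ \emph{general} if $v\cdot B\notin\bQ$ for all nonzero $v\in\oT\cap\lambda^\perp$. Almost every $B$ is general. For $\gamma=mf+v+ne\in T_\bQ$ we have
\begin{equation}\label{eq:period}
\gamma\cdot\Omega(B+\zeta\lambda)=n+v\cdot B+\zeta\,v\cdot\lambda-\tfrac m2(B^2+\zeta^2\lambda^2).
\end{equation}
For general $B$ and $\gamma\ne0$, this is a nonzero polynomial in $\zeta$.

Fix a general $B$, and let $(\oX_0,\epsilon\oC_0)$ be the stable pair at $p(B,\lambda)$. The map $\zeta\mapsto[B+\zeta\lambda]$ is periodic, and defines a map from a small disk to $\oF_S$. Let $q$ be a coordinate on the disk. By \eqref{eq:period}, the very general surface over it has Picard lattice $S$. After a base change, the disk carries a family of stable pairs $(\overline{\mathcal X},\epsilon\mathcal R)$. This family is a crepant contraction of a Type III Kulikov model $\mathcal X$, by the existence of divisor models (\cite[Thm.~2.11]{Laz16}; see \cite[Sec.~3]{AE23}). By the uniqueness of stable limits, $\iota$ extends to $\overline{\mathcal X}$.

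\begin{lemma}\label{lem:nodal}
At each point of $\oC_0$, either $\oX_0$ and $\oC_0$ are smooth, or $\oX_0=\{xy=0\}\subset\bC^3$ and $\oC_0=\{xy=z=0\}$. Thus $\oC_0$ is the limit of $C_g$ in $\oM_g$.
\end{lemma}

\begin{proof}
Let $z_0$ be a local equation of $\mathcal R$ at a point $o\in\oC_0$. Since $\iota$ acts by $-1$ on the conormal sheaf of $\mathcal R$, the function $z=z_0-\iota^*z_0$ is an anti-invariant local equation. All anti-invariant functions vanish on $\mathcal R$, so they are multiples of $z$. Hence near $o$ the curve $\oC_0$ is the fixed scheme of $\iota$ on $\oX_0$.

The point $o$ is not a log canonical center. By \cite[Thm.~4.21]{KSB88}, it is a smooth point, a double normal crossing, a pinch point, or a Du Val point of $\oX_0$. At a smooth point the fixed scheme is smooth.

In the next two cases the double curve is not contained in $\oC_0$, so $\iota$ acts on it nontrivially. At a normal crossing, $z$ is therefore a coordinate on the double curve, as claimed. At a pinch point, the preimage of the double curve in the normalization is a double cover ramified over $o$. An involution of this cover has derivative $\pm1$ there. So it induces an involution with derivative $+1$ on the double curve, which is trivial. This is a contradiction.

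Suppose that $o$ is a Du Val point. The double curves of $\mathcal X_0$ map to log canonical centers, so $\mathcal X_0\to\oX_0$ is the minimal resolution near $o$. Let $E$ be a $(-2)$-curve over $o$, and $\gamma\in L$ its class in a nearby fiber. Let $\psi_q$ generate the relative dualizing sheaf of $\mathcal X$. Then $\int_\gamma\psi_q\to\int_E\psi_0=0$. On the other hand, $e$ is the class of the vanishing torus at a triple point \cite{FS86}, so $\int_e\psi_q$ has a nonzero limit.

The ratio of these two periods is the polynomial $\gamma\cdot\Omega(B+\zeta\lambda)$. It tends to $0$, so it vanishes identically, and $\gamma\in S$ by \eqref{eq:period}. Since its period vanishes, $E$ deforms to $(-2)$-curves $E_q$ in the nearby fibers. They are preserved by $\iota$ because $\gamma\in S$. The function $z$ is constant on the complete curve $E_q$, and it is anti-invariant. So it vanishes there, and $E_q\subset C_g$, which is absurd.

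Finally, $\omega_{\oC_0}=\mathcal O(\oC_0)|_{\oC_0}$ is ample, so the nodal curve $\oC_0$ is stable.
\end{proof}

\begin{lemma}\label{lem:rigid}
Up to isomorphism, there are only finitely many such pairs $(\oX_0,\epsilon\oC_0)$ in which $\oC_0$ has $3g-3$ nodes.
\end{lemma}

\begin{proof}
Let $V$ be a component of the normalization of $\oX_0$, and $C_V$ the preimage of $\oC_0$ in it. By Lemma~\ref{lem:nodal}, $C_V$ is smooth and lies in the smooth locus of $V$. It is ample, hence connected. So it is one of the $2g-2$ components of the normalization of $\oC_0$, a $\bP^1$ with three points over the nodes. By adjunction $C_V^2=1$. Hence $V=\bP^2$ and $C_V$ is a line $\{z=0\}$, with $\iota$ acting by $z\mapsto-z$.

The conductor on $V$ is an invariant cubic, at worst nodal and transversal to $C_V$. Its equation is thus $z^2l(x,y)+m(x,y)$, where $l\ne0$ and $m$ has three distinct roots. It is the image of a cycle of rational curves in $\mathcal X_0$, so it is singular. This forces $l$ to divide $m$. In suitable coordinates the conductor is therefore $(x+y)(z^2+xy)=0$, a line and a conic.

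The pair is recovered from these $2g-2$ planes and a gluing involution of the normalized conductor \cite[Prop.~5.3]{Kol13}. This involution preserves the preimage of $\oC_0$, and also the different, which consists of the points over the nodes of the cubics. Each line carries three of these marked points and each conic carries four. So there are finitely many gluings.
\end{proof}

These unions of planes are the maximal degenerations described in \cite[Sec.~9]{AE22}.

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $S$ be one of the $50$ lattices with $g\ge2$ and $S\ne(10,8,0)$.
\begin{enumerate}
\item The normalization of $\oF_S$ is the semitoroidal compactification for the semifans $\fF_\ram(\oT)$, one for each $0$-cusp.
\item It is dominated by the semitoroidal compactifications for the Coxeter semifans $\fF_2$ and $\fF_r$.
\item The compactification for $\fF_r$ is toroidal if $S\ne(2,2,1),(3,3,1)$. If $k\ge1$, the compactifications for $\fF_2$ and $\fF_r$ are both toroidal.
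\end{enumerate}
\end{theorem}

\begin{proof}
Fix a $0$-cusp, and let $\fF$ be the semifan given there by Theorem~\ref{thm:AEH}. Let $\lambda\in\cC$ be rational.

\smallskip
\emph{Step 1. If $\lambda$ is interior to a chamber or to an irrelevant facet, then it is interior to a maximal cone of $\fF$.}

By Lemma~\ref{lem:pants} and Proposition~\ref{prop:wall}(1), $\lambda$ is full. Let $B$ be admissible and general. By Proposition~\ref{prop:pinch} and Lemma~\ref{lem:nodal}, the curve $\oC_0$ has $3g-3$ nodes. Normalization is a finite map, so by Lemma~\ref{lem:rigid} the points $p(B,\lambda)$ for these $B$ form a finite set.

Let $\tau\in\fF$ contain $\lambda$ in its relative interior. The map $\lambda^\perp\to\oT_\bR/\bR\tau$ is surjective. If $\tau$ were not maximal, then by Section~\ref{sec:semitoroidal} every fiber of $B\mapsto p(B,\lambda)$ would have measure zero in $\lambda^\perp$. But the admissible general $B$ have positive measure. This proves Step 1.

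The interior of any maximal cone $\tau$ contains a rational point lying on no mirror. So we have also shown that the curve $\oC_0$ at $p_\tau$ is stable with $3g-3$ nodes.

\smallskip
\emph{Step 2. If $\lambda$ is interior to a relevant facet, then it is not interior to a maximal cone of $\fF$.}

Suppose that it is interior to a maximal cone $\tau$. Use the family of Section~\ref{sec:wall}, with $t_0$ so small that all $\lambda_t$ are interior to $\tau$. The Ricci-flat metrics in the classes \eqref{eq:kappa} give conformal structures on $C$ that vary continuously with $(s,t)$.

As $s\to\infty$, the points $[B_t+is\lambda_t]$ tend to $p_\tau$ uniformly in $t\in[0,t_0]$. The divisors of stable pairs vary in a flat family, so our curves tend uniformly to the stable curve at $p_\tau$. Hence there is an $s_1$ such that for all $s\ge s_1$ and all $t$, exactly $3g-3$ simple closed geodesics are shorter than $\ell_0$. They are disjoint. By continuity of lengths, the set $\mathcal P$ of their isotopy classes is locally constant in $(s,t)$, and so it is constant.

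Fix a small rational $t>0$ and let $s\to\infty$. By Proposition~\ref{prop:pinch}, the circles $v,v'$ of Proposition~\ref{prop:wall}(2) belong to $\mathcal P$. Now set $t=0$. The involution $\sigma$ of $X'_0$ fixes the classes $e,h,\alpha$, hence also $\kappa_{s,0}$. So it acts on $C$ by an isometry, and preserves $\mathcal P$. Then $v$ and $\sigma(v')$ both belong to $\mathcal P$, and can be made disjoint. This contradicts Proposition~\ref{prop:wall}(2).

\smallskip
\emph{Step 3. Conclusion.}

Compare two closed subsets of $\cC$: the union of the non-maximal cones of $\fF$, and the union of the relevant facets of all chambers. Locally, each is a finite union of rational polyhedra of codimension one. So in each of them, the rational points lying on at most one mirror are dense. By Steps 1 and 2 they contain the same such points. Hence they are equal.

It follows that the maximal cone of $\fF$ containing $\fC$ is the union of the chambers reached from $\fC$ by crossing irrelevant facets. The class attached to a chamber $w\fC$ is $wc$, so its irrelevant facets are the $w$-images of those of $\fC$. The chambers reached are therefore the $w\fC$ with $w\in W_\irr$. This proves (1).

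The semifans $\fF_2$ and $\fF_r$ are cut out by the $\Gamma$-invariant arrangements of mirrors of the $(-2)$-reflections, respectively of all reflections in negative vectors, of $T=H\oplus\oT$. So they define semitoroidal compactifications \cite{Loo03}. Both refine $\fF_\ram$, which gives (2). Part (3) is Proposition~\ref{prop:covolume}, since $k\ge1$ implies $\hat g\ge2$ at every cusp by \eqref{eq:gk}.
\end{proof}

\section{Example. $S=(2,2,0)$: double covers of a quadric}\label{sec:example}

Here $g=9$ and $k=0$. At the cusp with $d=1$ we have $\oT=(18,2,0)$ and $(\hat g,\hat k)=(1,8)$. The relevant roots are the components of an $I_{16}$ fiber.

At the cusp with $d=2$ the lattice $\oT=(18,0,0)$ is unimodular, and $(\hat g,\hat k)=(2,9)$. The mirror surface has nineteen $(-2)$-curves: a chain $\alpha_1,\dots,\alpha_{17}$, and two curves $\beta,\beta'$ attached to $\alpha_3$ and $\alpha_{15}$. The fixed rational curves are the $\alpha_i$ with $i$ odd. An even-numbered $\alpha_i$ has both of its fixed points on its neighbors, so the whole chain is disjoint from $\hC$ and is relevant. Each of $\beta,\beta'$ has its second fixed point on $\hC$, and is irrelevant. Thus $W_\irr=\bZ_2^2$, and a maximal cone of $\fF_\ram$ is a union of four chambers, in agreement with \cite[Sec.~10]{AE22}.

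\end{document}
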